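\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\newcommand{\hh}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\disc}{{\rm disc}}
\newcommand{\forb}{{\rm Forb}}
\newcommand{\ed}{{\it ed}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\br}{{\bf r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Furthest graphs and quasirandomness]{The furthest graphs from a hereditary property and quasirandomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Alon and Stav proved that, for every hereditary property $\hh$, a random graph of a suitable density $p^*$ asymptotically attains the maximum normalized edit distance $d^*$ from $\hh$. This paper proves the corresponding stability theorem.

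Suppose that $\hh$ contains all bipartite graphs and their complements. Apart from finitely many values of $(p^*,d^*)$, the asymptotically furthest graphs from $\hh$ are all quasirandom if and only if the edit distance function has a unique maximizer. Exceptional values do occur. The paper also gives an explicit criterion for general hereditary properties and a quantitative form of stability with optimal exponents. The proof uses the second variation of the quadratic program behind Sidorenko's symmetrization, together with the classification of root lattices.
\end{abstract}
\maketitle

\section{Introduction}

The problem of how far a graph can be from a hereditary property was raised by Axenovich, K\'ezdy and Martin~\cite{AKM} and by Alon and Stav~\cite{AS1}. Most later work computes the maximum distance. This paper is about the graphs that attain it.

\subsection{Furthest graphs}
A graph property is \textit{hereditary} if it is closed under isomorphism and vertex deletion. Every property $\hh$ in this paper is hereditary, has arbitrarily large members and omits at least one graph. Let $\dist(G,\hh)$ be the least number of edge additions and deletions that turn $G$ into a member of $\hh$. The \textit{edit distance function} is
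$$ \ed_{\hh}(p)=\lim_{n\to\infty}\max\left\{\dist(G,\hh) : |V(G)|=n,\ |E(G)|=\left\lfloor p\tbinom n2\right\rfloor\right\}\big/\tbinom n2 . $$
Balogh and Martin~\cite{BM}, extending~\cite{AS1}, showed that this function is continuous and concave, and that the random graph $G(n,p)$ attains it. Its maximum is denoted $d^*$. The point or interval at which the maximum occurs is denoted $p^*$. If $\overline{\hh}$ consists of the complements of the members of $\hh$, then $\ed_{\overline{\hh}}(p)=\ed_{\hh}(1-p)$. Thus it suffices to consider $p\leq 1/2$.

A sequence of graphs $G_n$ with $|V(G_n)|\to\infty$ is \textit{furthest} from $\hh$ if $\dist(G_n,\hh)/\binom{|V(G_n)|}{2}\to d^*$. For an $n$-vertex graph $G$ of density $\rho=2|E(G)|/n^2$, let
$$ \disc(G)=n^{-2}\max_{X,Y\subseteq V(G)}\bigl|e(X,Y)-\rho|X||Y|\bigr| , $$
where $e(X,Y)$ counts the adjacent pairs in $X\times Y$. A sequence is \textit{quasirandom}~\cite{CGW} if $\disc(G_n)\to 0$. We call $\hh$ \textit{stable} if every sequence that is furthest from $\hh$ is quasirandom.

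Some properties are not stable. The distance from the split graphs depends only on the degree sequence~\cite{HS}, so $K_{n/2,n/2}$ is asymptotically as far from being split as $G(n,1/2)$ is. We know of no earlier general result on which properties are stable. The stability theorems of Alon and Stav~\cite{AS3} answer a different question: they describe the members of $\hh$ nearest to $G(n,1/2)$. Lov\'asz and Szegedy~\cite{LS} showed that some constant graphon is a maximizer, which leaves open whether there are others. For several specific properties, Kitaev and Martin~\cite{KM} located the edge density of the nearly furthest graphs.

\subsection{Main results}
The main result is Theorem~\ref{thm:main}. It shows that stability can be read off from the edit distance function.

\begin{thm}\label{thm:main}
There is a finite set $\mathcal{E}\subset\mathbb{R}^2$ such that the following holds for every hereditary property $\hh$ that contains all bipartite graphs and their complements.
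\begin{enumerate}
\item If $p^*$ is a single point and $(p^*,d^*)\notin\mathcal{E}$, then $\hh$ is stable. The furthest sequences are precisely the quasirandom sequences whose density tends to $p^*$.
\item If $p^*$ is a nondegenerate interval, then $\hh$ is not stable.
\end{enumerate}
\end{thm}

The set $\mathcal{E}$ cannot be empty: an example built from the Petersen graph shows that it contains $(1/4,3/40)$.

The next three theorems make no assumption about bipartite graphs. For $0<p\leq 1/2$, define the real number $s_{\hh}(p)$ by
$$ \frac{1}{\ed_{\hh}(p)}=\frac1p+\frac{s_{\hh}(p)}{1-p} . $$
If $\hh$ contains every graph that can be partitioned into an independent set and $b$ cliques, or every $(b+1)$-colorable graph, then $s_{\hh}(p)\geq b$. So the hypothesis on $s_{\hh}$ below can often be checked without computing $\ed_{\hh}$.

\begin{thm}\label{thm:point}
Suppose that $p^*\in(0,1/2]$ is a single point and $s_{\hh}(p^*)\geq 17$.
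\begin{enumerate}
\item The property $\hh$ is stable, except possibly when $(p^*,d^*)=\left(\frac1k,\frac1{2k}\right)$ for an integer $k$ and $\hh$ omits a bipartite graph.
\item Suppose also that $p^*=1/2$, or that $1/p^*$ and $1/(2d^*)$ are not both integers. Then there is a $c>0$ such that, for all large $n$ and all $n$-vertex graphs $G$,
\begin{equation}\label{eq:quant}
\dist(G,\hh)\leq\left(d^*-c\,\disc(G)^2-c\,n^{-1/2}\right)\binom n2 .
\end{equation}
\end{enumerate}
\end{thm}

In particular, (\ref{eq:quant}) places the maximum distance below $d^*\binom n2$ by $\Omega(n^{3/2})$. Alon and Stav~\cite{AS2} found a term of this order for cographs. Both exponents in (\ref{eq:quant}) are best possible, the exception in (1) occurs, and $17$ cannot be replaced by $7$.

\begin{thm}\label{thm:interval}
If $p^*$ is a nondegenerate interval, then $1/d^*$ is an even integer and $\hh$ is not stable. More precisely, let $p<1/2$ be interior to $p^*$ and let $\eps>0$ be sufficiently small. Then the random graphs with edge probability $p-\eps$ within two equal parts and $p+\eps$ between them are almost surely furthest from $\hh$.
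\end{thm}

Let $\forb(H)$ be the property of having no induced copy of $H$. By a result of Martin and McKay~\cite{MM}, Theorem~\ref{thm:interval} applies to $\forb(K_{2,t})$ for every odd $t\geq5$. There is also a result for densities other than $p^*$.

\begin{thm}\label{thm:allp}
Let $0<p<1/2$ and $s_{\hh}(p)\geq17$. Suppose that $1/\ed_{\hh}(p)$ has neither the form $r/p$ nor the form $a/(1-p)+2k$ with $r,a,k$ nonnegative integers. Then every sequence of graphs of growing order, whose density tends to $p$ and whose normalized distance from $\hh$ tends to $\ed_{\hh}(p)$, is quasirandom.
\end{thm}

\begin{cor}\label{cor:principal}
Let $H$ have more than $612$ vertices, and suppose that neither $H$ nor $\overline H$ is bipartite. Then $\forb(H)$ is stable if and only if its edit distance function has a unique maximizer.
\end{cor}

Section~\ref{sec:background} recalls colored regularity graphs and graphons. Section~\ref{sec:variation} computes the second variation of the cost of editing. Section~\ref{sec:euclid} classifies the structures on which this variation has only one sign and proves Theorem~\ref{thm:allp}. Section~\ref{sec:limits} contains a compactness argument. Section~\ref{sec:point} proves Theorem~\ref{thm:point} and Theorem~\ref{thm:main}(1). Section~\ref{sec:interval} proves Theorem~\ref{thm:interval}, which includes Theorem~\ref{thm:main}(2). Section~\ref{sec:examples} proves Corollary~\ref{cor:principal}, treats some cycles and gives the sharpness examples. Section~\ref{sec:conc} describes what remains open.

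\section{Background for the proofs}\label{sec:background}

\subsection{Notation}
We write $e_v$ for a coordinate vector, $\one_Q$ for the indicator vector of a set $Q$ and $\|\cdot\|$ for the Euclidean norm. Inequalities such as $|u|\leq x$ are coordinatewise. A vector $u$ is \textit{zero-sum} if $\one^Tu=0$. For a nonnegative vector $x$, let $x(Q)=\sum_{v\in Q}x(v)$, and let $x^Q$ be the probability vector obtained by restricting $x$ to $Q$ and rescaling.

\subsection{Colored regularity graphs}
A \textit{colored regularity graph} (CRG) $K$ is a finite complete graph with white or black vertices and white, black or gray edges. We give the pair $vv$ the color of $v$. A graph $H$ \textit{embeds} in $K$ if some map $V(H)\to V(K)$ sends no edge to a white pair and no nonedge to a black pair. Let $\K(\hh)$ be the set of CRGs in which only members of $\hh$ embed. It is closed under vertex deletion.

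The \textit{sign matrix} $S=S_K$ has entry $1$ at white pairs, $-1$ at black pairs and $0$ at gray pairs. Let $B$ be the indicator matrix of the black pairs and put
$$ M(p)=B+pS,\qquad g_K(p)=\min\left\{x^TM(p)x : x\geq0,\ \one^Tx=1\right\} . $$
The \textit{slope} of $x$ is $x^TSx$, the derivative of $x^TM(p)x$ in $p$. A CRG is a \textit{$p$-core} if every proper sub-CRG has a larger value of $g$ at $p$.

Let $K(r,b)$ have $r$ white vertices, $b$ black vertices and only gray edges. Let $D(a,k)$ have $a+2k$ black vertices, $k$ disjoint white edges and all other edges gray. The function $1/g$ is additive over parts joined only by gray edges~\cite{M}. Hence, for $0<p\leq1/2$,
$$ \frac1{g_{K(r,b)}(p)}=\frac rp+\frac b{1-p},\qquad \frac1{g_{D(a,k)}(p)}=\frac a{1-p}+2k . $$

\begin{thm}[\cite{AS2,BM,MT}; see also \cite{M}]\label{thm:known}
Let $0<p<1$.
\begin{enumerate}
\item $\ed_{\hh}(p)=\min_{K\in\K(\hh)}g_K(p)$, and a $p$-core attains the minimum.
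\item A $p$-core $K$ has a unique minimizing vector $x$. It is positive, and $M(p)x=g_K(p)\one$.
\item If $p<1/2$, then a $p$-core has no black edge, and each of its white edges joins two black vertices.
\item $1/\ed_{\hh}(1/2)$ is a positive even integer.
\end{enumerate}
\end{thm}

A CRG attaining the minimum in (1) is \textit{optimal} at $p$. Item (2) is the symmetrization of Sidorenko~\cite{Sid}. Since $x$ is an interior minimizer, $u^TM(p)u\geq0$ for every zero-sum $u$, a fact also used in~\cite{MR}. Writing $y=(\one^Ty)x+u$, we see that a $p$-core satisfies
\begin{equation}\label{eq:psd}
y^TM(p)y\geq g_K(p)(\one^Ty)^2\qquad\mbox{for every real vector $y$.}
\end{equation}

\subsection{Graphons}
A \textit{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. Let $W_G$ be the step function of a graph $G$, and let $\|\cdot\|_\square$ be the cut norm. We use three standard facts, all of which can be found in~\cite{LS}. Graphons form a compact space in the cut distance. The $W$-random graphs converge to $W$ almost surely. Finally, if $W_n\to W$ and $W_n'\to W'$ in the cut distance, then $\liminf\delta_1(W_n,W_n')\geq\delta_1(W,W')$. Here $\delta_1$ is the infimum of the $L^1$ distance over measure-preserving rearrangements.

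For a CRG $K$, define
\begin{equation}\label{eq:cost}
g_K(W)=\inf_f\iint f(t)^TM\bigl(W(t,t')\bigr)f(t')\,dt\,dt' ,
\end{equation}
where $f$ ranges over measurable maps from $[0,1]$ to the probability vectors on $V(K)$. Put $\ed_{\hh}(W)=\inf_{K\in\K(\hh)}g_K(W)$. For constant $W$ this agrees with the earlier notation. Taking $f$ constant gives $\ed_{\hh}(W)\leq\ed_{\hh}(\rho)$, where $\rho=\iint W$.

The next lemma is a CRG form of results in~\cite{AS1,LS}. We include a proof for completeness.

\begin{lem}\label{lem:graphon}
Every $n$-vertex graph $G$ satisfies $\dist(G,\hh)\leq\ed_{\hh}(W_G)n^2/2$. If graphs $G_n$ of growing order converge to $W$, then their normalized distance from $\hh$ tends to $\ed_{\hh}(W)$.
\end{lem}

\begin{proof}
Given $K\in\K(\hh)$ and $f$, map the vertices of $G$ to $V(K)$ independently, each according to the average of $f$ on its interval. Delete the edges sent to white pairs and add the nonedges sent to black pairs. The resulting graph is in $\hh$, and the expected number of edits gives the first assertion. Each $g_K$ is continuous in the cut distance, so the upper bound in the second assertion follows.

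For the lower bound, pass to a subsequence along which nearest members of $\hh$ converge. By the semicontinuity of $\delta_1$, it suffices to prove $\|W-W'\|_1\geq\ed_{\hh}(W)$ whenever every graph outside $\hh$ has induced density zero in $W'$.

Color $[0,1]^2$ white where $W'=0$, black where $W'=1$ and gray elsewhere. Divide $[0,1]$ into $m$ equal intervals and choose a uniformly random point $t_i$ in each. Let $K$ have vertex set $\{1,\ldots,m\}$, and give the edge $ij$ the color of $(t_i,t_j)$. Almost surely each $(t_i,t_j)$ with $i\neq j$ is a density point of its color class.

Fix $h$ and choose many random points sufficiently close to each $t_i$. With positive probability, all pairs between different groups have the colors prescribed by $K$. By Ramsey's theorem, each group has a monochromatic subset of size $h$. Color vertex $i$ black if its subset is black, and white otherwise. Almost surely, the condition on $W'$ then prevents any graph outside $\hh$ with at most $h$ vertices from embedding in $K$. One of the $2^m$ vertex colorings works for infinitely many $h$, and with that coloring $K\in\K(\hh)$.

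Let $f=e_i$ on the $i$th interval. The expectation of the integral in (\ref{eq:cost}) is at most $1/m+\|W_m-W'\|_1$, where $W_m$ is obtained by averaging $W$ on the $m^2$ squares. Now let $m\to\infty$.
\end{proof}

By compactness, $\hh$ is stable if and only if every graphon $W$ with $\ed_{\hh}(W)=d^*$ is constant almost everywhere. The density of any such $W$ belongs to $p^*$.

\section{The second variation}\label{sec:variation}

Every graphon has a decomposition
$$ W(t,t')=\rho+\phi(t)+\phi(t')+U(t,t') , $$
where $\int\phi=0$ and $\int U(t,t')\,dt'=0$ for almost every $t$. A \textit{test function} is a measurable $\psi:[0,1]\to[-1,1]$ with $\int\psi=0$. Let $\|\phi\|_*$ and $\|U\|_*$ be the suprema of $|\ip\phi\psi|$ and $|\ip\psi{U\psi}|$ over test functions. An indicator function minus its mean is a test function, so polarization gives
\begin{equation}\label{eq:norms}
\|U\|_\square\leq2\|U\|_*,\qquad \|W-\rho\|_\square\leq2\|\phi\|_*+2\|U\|_* .
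\end{equation}
Also $\|\phi\|_1\leq2\|\phi\|_*$ and $\|U\|_*\leq1$.

Let $K\in\K(\hh)$, let $y$ be a probability vector and let $u$ be zero-sum with $|u|\leq y$. Substitute $f(t)=y\pm\psi(t)u$ in (\ref{eq:cost}). The better of the two signs gives
\begin{equation}\label{eq:perturb}
\ed_{\hh}(W)\leq y^TM(\rho)y-2\left|y^TSu\right|\left|\ip\phi\psi\right|+\left(u^TSu\right)\ip\psi{U\psi} .
\end{equation}

Call a pair $(\sigma,\beta)$ \textit{available} at $p$ if there are $K_n\in\K(\hh)$, probability vectors $x_n$ and zero-sum vectors $u_n$ with $|u_n|\leq x_n$ such that
$$ x_n^TM(p)x_n\to\ed_{\hh}(p),\qquad x_n^TSx_n\to\sigma,\qquad u_n^TSu_n\to\beta . $$
The pair is \textit{positive} or \textit{negative} according to the sign of $\beta$.

\begin{lem}\label{lem:variation}
If $(\sigma,\beta)$ lies in the convex hull of the pairs available at $p$, then for all graphons $W$ and test functions $\psi$,
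\begin{equation}\label{eq:second}
\ed_{\hh}(W)\leq\ed_{\hh}(p)+\sigma(\rho-p)+\frac\beta4\ip\psi{U\psi}-\frac{\beta^2}4\ip\phi\psi^2 .
\end{equation}
\end{lem}

\begin{proof}
The right side is concave in $(\sigma,\beta)$, so we may assume that the pair is available. Let $\delta=|\beta\ip\phi\psi|/2\leq1/2$. Apply (\ref{eq:perturb}) with $y=x_n\pm\delta u_n$ and $u=u_n/2$, and average the two inequalities. The average of $y^TM(\rho)y$ is at most $x_n^TM(\rho)x_n+\delta^2$. The average of $2|y^TSu|$ is at least $\delta|u_n^TSu_n|$. Letting $n\to\infty$ gives (\ref{eq:second}).
\end{proof}

\begin{lem}\label{lem:criterion}
Let $0<p<1$.
\begin{enumerate}
\item If a positive pair and a negative pair are available at $p$, then the only graphon of density $p$ with $\ed_{\hh}(W)=\ed_{\hh}(p)$ is the constant one.
\item If $p$ is the unique maximizer of $\ed_{\hh}$ and the convex hull of the available pairs contains $(0,\pm\beta_0)$ for some $\beta_0>0$, then {\rm(\ref{eq:quant})} holds.
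\end{enumerate}
\end{lem}

\begin{proof}
In (1), the two instances of (\ref{eq:second}) give $\ip\psi{U\psi}=0$ and then $\ip\phi\psi=0$, for every $\psi$. Now use (\ref{eq:norms}).

In (2), inequality (\ref{eq:second}) gives
\begin{equation}\label{eq:deficit}
d^*-\ed_{\hh}(W)\geq\tfrac14\beta_0^2\max\left\{\|U\|_*,\|\phi\|_*^2\right\} .
\end{equation}
For $W=W_G$, the right side is $\Omega(\disc(G)^2)$ by (\ref{eq:norms}). By Lemma~\ref{lem:graphon}, it remains to show that the left side is $\Omega(n^{-1/2})$. We use the argument of Erd\H{o}s and Spencer~\cite{ES}.

Suppose that the left side is $o(n^{-1/2})$ along a sequence of $n$-vertex graphs. Then $\rho\to p$ and $\|\phi\|_1\to0$. Regard $U$ as an $n\times n$ matrix. All but $o(n^2)$ of its entries have absolute value at least $\min\{p,1-p\}/2$. For independent random signs $\xi_j$, Khintchine's inequality gives $\mathbb{E}\sum_i|\sum_jU_{ij}\xi_j|=\Omega(n^{3/2})$. Thus $\|U\|_\square=\Omega(n^{-1/2})$, contrary to (\ref{eq:norms}) and (\ref{eq:deficit}).
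\end{proof}

\section{Euclidean configurations}\label{sec:euclid}

The main obstacle to applying Lemma~\ref{lem:criterion} is a $p$-core with black vertices for which $u^TSu\leq0$ for all zero-sum $u$. We need to understand both these CRGs and their limits.

Let $\lambda\geq1$, $s>0$ and $Z=\lambda+s$. A \textit{$(\lambda,s)$-configuration} is a finite or countable complete graph on a set $V$, with white and gray edges, and with positive vertex weights $z$ that sum to $Z$. The adjacency matrix $A$ of its white edges must satisfy:
\begin{itemize}
\item[(C1)] $(A+\lambda I)z=\lambda\one$.
\item[(C2)] $y^T(A+\lambda I)y\geq(\lambda/Z)(\one^Ty)^2$ for every summable $y$.
\item[(C3)] $u^TAu\leq\|u\|^2$ for every finitely supported zero-sum $u$.
\end{itemize}
An optimal $p$-core with only black vertices, $p<1/2$, has $S=A-I$ and $M(p)=p(A+\lambda I)$. By Theorem~\ref{thm:known} and (\ref{eq:psd}), it satisfies (C1) and (C2) with
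\begin{equation}\label{eq:dictionary}
\lambda=\frac{1-p}p,\qquad s=s_{\hh}(p),\qquad Z=\frac{1-p}{\ed_{\hh}(p)},\qquad z=Zx .
\end{equation}

We record three consequences of the definition. First, (C1) gives $z(v)\leq1$, and the gray neighborhood $N(v)$ has weight
\begin{equation}\label{eq:gray}
z(N(v))=s+(\lambda-1)z(v)\geq s .
\end{equation}
Second, let $Q\subseteq V$. Apply (C2) to the restriction of $z$ to $Q$ and use (C1). This bounds the white weight across the cut by $(\lambda/Z)z(Q)z(V\setminus Q)$, so
\begin{equation}\label{eq:cut}
\sum_{v\in Q}z(v)\,z(N(v)\setminus Q)\geq\frac sZ\,z(Q)\,z(V\setminus Q) .
\end{equation}
In particular, the gray graph is connected. Third, (C3) says that $2(\one\one^T+A-I)$ is negative semidefinite on zero-sum vectors. By Schoenberg's criterion~\cite{Sch}, there are points $\ba_v$ in a Hilbert space with
$$ \|\ba_v-\ba_w\|^2=\begin{cases}2,&\mbox{if $vw$ is a gray edge;}\\ 4,&\mbox{if $vw$ is a white edge.}\end{cases} $$

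A \textit{root} is a vector of squared length $2$. We use two classical results. By Witt's theorem~\cite[Chapter 4]{CS}, a positive definite integral lattice generated by finitely many roots is an orthogonal sum of lattices of types $A_n$, $D_n$, $E_6$, $E_7$ and $E_8$. The first two types embed in $\mathbb{Z}^m$ for some $m$. By Blokhuis' theorem~\cite{Bl}, a subset of $\mathbb{R}^d$ with at most two distances has at most $\binom{d+2}2$ points. The use of root systems for graph eigenvalue problems is due to Cameron, Goethals, Seidel and Shult~\cite{CGSS}. For their use with two-distance sets of ratio $\sqrt2$, see~\cite{Bu}.

\begin{lem}\label{lem:matching}
In a $(\lambda,s)$-configuration with $s\geq17$, the white edges form a matching.
\end{lem}

\begin{proof}
Put one of the points at the origin. All inner products are then integers. Since the gray graph is connected, the points lie in the lattice $\Lambda$ generated by the roots $\ba_v-\ba_w$ with $vw$ gray. Divide these roots into the connected classes of the non-orthogonality relation.

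\medskip\noindent{\bf Case 1.} \textit{No class generates $E_6$, $E_7$ or $E_8$.}

Every finite set of the roots has an isometric copy in some $\mathbb{Z}^m$. (Within a class of infinite rank, first enlarge the set to a connected set of rank at least $9$.) The $j$th root can be supported on the first $2j$ coordinates. So, by K\"onig's lemma, we may assume that all $\ba_v$ are finitely supported integer vectors.

The \textit{cell} with integer center $\bc$ is $\{v:\|\ba_v-\bc\|=1\}$. Its points have the form $\bc\pm e_i$, so the white edges in a cell form a matching. Two distinct cells share at most two vertices. Cells are finite, because (C2) gives $(\lambda+1)d\geq\lambda d^2/Z$ for any $d$ vertices of a cell. A vertex $w$ outside a cell has at most three gray neighbors in it. Indeed, if it has one, then the nonzero entries of $\ba_w-\bc$ have absolute values $1,1,1$ or $2,1$.

Let $Q$ be a cell with $d$ vertices and weight $\zeta>3$, so that $d\geq\zeta>3$. Summing (\ref{eq:gray}) over $Q$ gives
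$$ ds+(\lambda-1)\zeta\leq(d-1)\zeta+3(Z-\zeta) . $$
This is equivalent to $\lambda(\zeta-3)\leq(d-3)(\zeta-s)$. The ratio $(\zeta-s)/(\zeta-3)$ increases with $\zeta$, and $\zeta\leq d$. Hence $d\geq\lambda+s$.

Suppose that two cells have weight greater than $3$. After removing their intersection, we can choose subsets $P$ and $P'$ of them with the same size $m\geq\lambda+s-2$. For $u=\one_P-\one_{P'}$,
$$ u^T(A+\lambda I)u\leq2m(\lambda+1)-2m(m-3)<0 , $$
contrary to (C2). So at most one cell has weight greater than $3$.

Now let $vw$ be a white edge and $\bb=\ba_w-\ba_v$. This vector has at most four nonzero entries. If $v'\in N(v)$ and $\br=\ba_{v'}-\ba_v$, then $\|\br-\bb\|^2\leq4$, so
\begin{equation}\label{eq:rb}
\ip\br\bb\geq1 .
\end{equation}
Thus $\br_i={\rm sign}(\bb_i)\neq0$ for some $i$, and $v'$ lies in the cell with center $\ba_v+{\rm sign}(\bb_i)e_i$. These cells all contain $v$, and one of them has weight at least $s/4>3$. Therefore every endpoint of a white edge lies in the unique cell of weight greater than $3$. The white edges form a matching.

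\medskip\noindent{\bf Case 2.} \textit{Some class generates a lattice $\Lambda'\in\{E_6,E_7,E_8\}$.}

We derive a contradiction. Write $\Lambda=\Lambda'\perp\Lambda''$ and $\ba_v=\ba_v'+\ba_v''$. Squared lengths in both lattices are even. Call $v$ \textit{special} if $\|\ba_v'-\ba_w'\|^2=4$ for some $w$. A special vertex exists, since otherwise the points $\ba_v'$ would form a regular simplex and generate a lattice of type $A_n$.

For such $v$ and $w$, the equation $\ba_{v'}'=\ba_v'$ forces $\ba_{v'}''=\ba_w''=\ba_v''$, and so $v'=v$. Consequently, all gray neighbors of a special vertex share its $\Lambda''$-component. Fix a special vertex, and let $F$ be the set of vertices that share its $\Lambda''$-component. The points of $F$ lie in a copy of $\mathbb{R}^8$, so $|F|\leq45$. The non-special vertices of $F$ form a regular simplex together with the fixed vertex, so there are at most $8$ of them.

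Suppose that $F\neq V$. A vertex outside $F$ has at most one gray neighbor in $F$, since that neighbor has the same $\Lambda'$-component. Hence (\ref{eq:cut}) gives $s\,z(F)\leq Z$, that is, $\lambda\geq s(z(F)-1)$. For special $v\in F$, equation (\ref{eq:gray}) gives $s+\lambda z(v)\leq z(F)$, so $z(v)\leq1/s$. Thus $s\leq z(F)\leq8+45/s$, which is false.

So $F=V$. Put $x=z/Z$, $S=A-I$, $\sigma=x^TSx$, $\theta=\|x\|\geq1/\sqrt{45}$ and $\omega=x^TAx=\sigma+\theta^2$. By (C1), the number $\tau=\lambda/Z$ equals $\omega+\lambda\theta^2$. Hence
\begin{equation}\label{eq:supper}
17\leq s=\frac{(\tau-\omega)(1/\tau-1)}{\theta^2}\leq\frac{(1-\sqrt\omega)^2}{\theta^2} .
\end{equation}
Translate the points so that $\sum x(v)\ba_v=0$, and let $\Sigma=\sum x(v)\ba_v\ba_v^T$. We have
$$ S_{vw}=\left(\tfrac12\|\ba_v\|^2+\tfrac12\|\ba_w\|^2-1\right)-\ip{\ba_v}{\ba_w} . $$
Choose $v$ and $w$ independently according to $x$. Taking expectations gives ${\rm tr}\,\Sigma=1+\sigma$. The two terms on the right are uncorrelated, so
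$$ {\rm tr}\,\Sigma^2={\rm Var}\ip{\ba_v}{\ba_w}\leq{\rm Var}\,S_{vw}=\sigma+2\theta^2-\sigma^2 . $$
Since $\Sigma$ has rank at most $8$, we have $({\rm tr}\,\Sigma)^2\leq8\,{\rm tr}\,\Sigma^2$. This yields $(1-3\sigma)^2\leq16\theta^2$, so $\omega\geq\theta^2+(1-4\theta)/3$.

On the other hand, (\ref{eq:supper}) gives $\theta\leq1/\sqrt{17}$ and $\omega\leq(1-\sqrt{17}\,\theta)^2$. Therefore
$$ 16\theta^2-\left(2\sqrt{17}-\tfrac43\right)\theta+\tfrac23\geq0 . $$
This convex function is less than $-0.008$ at $1/\sqrt{45}$ and less than $-0.06$ at $1/\sqrt{17}$, a contradiction.
\end{proof}

\begin{lem}\label{lem:bounded}
There is an absolute bound on the number of vertices of a $(\lambda,s)$-configuration with $1<\lambda\leq s<17$.
\end{lem}

\begin{proof}
By (C2), a gray clique has at most $Z<34$ vertices. Call a vertex \textit{isolated} if it meets no white edge. If $v$ is not isolated, then $N(v)$ has no white clique on $9$ vertices. Such a clique would give $9$ orthogonal roots satisfying (\ref{eq:rb}), whence $4=\|\bb\|^2\geq9/2$. By Ramsey's theorem, non-isolated vertices have gray degree at most an absolute constant $\Delta$.

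Suppose that $V$ is infinite or sufficiently large. Then it has a white clique on $5$ vertices. There is at most one isolated vertex, since the vector equal to $2$ on that clique and $-5$ on two isolated vertices would violate (C3). Summing (\ref{eq:gray}) over the non-isolated vertices now gives $(|V|-1)(s-1)\leq34\Delta$. So $V$ is finite and $\lambda\leq s<4/3$.

The white graph has no induced path on three vertices, because (C2) applied to $(1,-2,1)$ would give $6\lambda\geq8$. Its components are therefore cliques. Each nontrivial component has at least $|V|-\Delta$ vertices, so there is just one. A vertex in it has $z(N(v))\leq1<s$, contrary to (\ref{eq:gray}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allp}]
Let $K$ be an optimal $p$-core. If $u^TSu$ takes both signs on zero-sum vectors, then a positive pair and a negative pair are available. The theorem then follows from Lemmas~\ref{lem:graphon} and~\ref{lem:criterion}(1).

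Suppose that it does not. If $K$ has two vertices of one color and a third of the other color, then the vectors $(1,-1,0)$ and $(1,1,-2)$ give opposite signs. So $K$ is $K(r,0)$, or $K(1,1)$, or has only black vertices. The hypotheses exclude the first two possibilities. In the last, each $e_v-e_w$ with $v\neq w$ gives a negative value, so (C3) holds. By Lemma~\ref{lem:matching}, $K=D(a,k)$, which is also excluded.
\end{proof}

\section{Limits of $p$-core CRGs}\label{sec:limits}

Optimal CRGs at densities near $p$ need not have bounded order~\cite{CMM}. We show that, when no positive pair is available, almost all of their weight stays on boundedly many vertices.

Fix $0<p\leq1/2$. Put $g=\ed_{\hh}(p)$, define $\lambda,s,Z$ by (\ref{eq:dictionary}) and assume that $s>1$. Let $q_n\to p$ with $0<q_n<1/2$. Let $K_n$ be an optimal $q_n$-core with minimizing vector $x_n$, and suppose that the slopes $\sigma_n=x_n^TSx_n$ tend to $\sigma$. By continuity, $x_n^TM(p)x_n\to g$.

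\begin{lem}\label{lem:negative}
If $\sigma\leq0$, then a negative pair $(\sigma,\beta)$ is available at $p$.
\end{lem}

\begin{proof}
There are no black edges, so the squared weights of the black vertices sum to $\ed_{\hh}(q_n)-q_n\sigma_n\geq g-o(1)$. By Theorem~\ref{thm:known}(2), the largest of these weights is at most $1/Z+o(1)$. The second largest is therefore at least $g-1/Z^2-o(1)$. This is bounded away from zero, since $g=(1-p)/Z$ and $Z>2$. The two heaviest black vertices satisfy $(e_v-e_w)^TS(e_v-e_w)\leq-2$, so a fixed small multiple of $e_v-e_w$ serves as $u_n$.
\end{proof}

\begin{lem}\label{lem:limit}
Suppose that no positive pair $(\sigma,\beta)$ is available at $p$. Number the vertices of each $K_n$ in order of decreasing weight. Then there is a subsequence along which all vertices are black, each pair of indices that eventually occurs has an eventually constant color, and $x_n$ converges in $\ell^1$ to a probability vector $x$. The support of $x$, with weights $Zx$, is a $(\lambda,s)$-configuration, and $x^T(A-I)x=\sigma$.
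\end{lem}

\begin{proof}
By hypothesis, for every fixed $C$,
\begin{equation}\label{eq:nopos}
u^TSu\leq o(1)\qquad\mbox{uniformly over zero-sum $u$ with $|u|\leq Cx_n$.}
\end{equation}
Let $\lambda_n=(1-q_n)/q_n$ and $\tau_n=\ed_{\hh}(q_n)/q_n$. Then $\tau_n\to\tau=\lambda/Z$, and $1-\tau=s/Z$. Black vertices have weight at most $1/Z+o(1)$. So, for a set $X$ of black vertices,
\begin{equation}\label{eq:spread}
x_n(X)\geq1-\tau-o(1)\quad\mbox{implies}\quad\|x_n^X\|^2\leq1/s+o(1) .
\end{equation}

A white vertex has weight $\tau_n$ and meets only gray edges. If there are two, then $u=e_v-e_w$ violates (\ref{eq:nopos}). If $v$ is the only one and $X$ is the set of black vertices, then $u=e_v-x_n^X$ has $u^TSu\geq1-1/s-o(1)$, which also violates (\ref{eq:nopos}). Thus all vertices are black for large $n$.

Pass to a subsequence along which colors stabilize and $x_n\to x$ coordinatewise. Suppose that $\mu=1-\sum_vx(v)>0$. If $j_n\to\infty$ slowly enough, then the set $T$ of vertices with index greater than $j_n$ has weight $\mu+o(1)$. The vector $P=x_n^T$ satisfies $P\leq Cx_n$ and $\max_vP(v)=o(1)$. Put $\alpha=AP$.

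We claim that $\alpha(v)(1-\alpha(v))=o(1)$, uniformly over all vertices $v$. Let $u(w)=(A_{vw}-\alpha(v))P(w)$. This vector is zero-sum and $|u|\leq P$. The matrix $L=A+\lambda_nI-\tau_n\one\one^T$ is positive semidefinite by (\ref{eq:psd}), and
$$ u^TLu=u^TSu+(\lambda_n+1)\|u\|^2\leq o(1) . $$
Since $L$ has bounded diagonal, the Cauchy--Schwarz inequality gives $(Lu)(v)=o(1)$. But $(Lu)(v)=\alpha(v)(1-\alpha(v))+o(1)$, which proves the claim.

Let $X=\{v:\alpha(v)<1/2\}$, and let $Y$ be its complement. Then $\alpha=o(1)$ on $X$ and $\alpha=1-o(1)$ on $Y$. Counting the white and gray edges between these sets separately,
$$ P(X)P(Y)\leq\sum_{v\in X}P(v)\alpha(v)+\sum_{v\in Y}P(v)(1-\alpha(v))=o(1) . $$
Also $P(Y)=P^TAP+o(1)\geq\tau-o(1)$, because $P^TLP\geq0$. Hence $P(X)=o(1)$ and $P^TAP=1-o(1)$.

Next, $x_n^T\alpha=P^TAx_n\leq\tau_n$, so $x_n(X)\geq1-\tau-o(1)$. Since $P^TAx_n^X=o(1)$, it follows from (\ref{eq:spread}) that $u=P-x_n^X$ has $u^TSu\geq1-1/s-o(1)$. This contradicts (\ref{eq:nopos}).

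So $\mu=0$ and $x_n\to x$ in $\ell^1$. The slope, (C1) and (C2) pass to the limit, and (C3) follows from (\ref{eq:nopos}).
\end{proof}

\section{$p^*$ is a single point}\label{sec:point}

In this section $p=p^*\in(0,1/2]$ is a single point and $s=s_{\hh}(p)>1$. If $x$ is the minimizing vector of an optimal $q$-core and $q\neq p$, then
$$ \ed_{\hh}(q)+(p-q)x^TSx=x^TM(p)x\geq d^*>\ed_{\hh}(q) . $$
So its slope is positive for $q<p$ and negative for $q>p$. Choose a \textit{left sequence} of optimal cores with $q_n\uparrow p$ and a \textit{right sequence} with $q_n\downarrow p$, such that their slopes converge. The limits satisfy $\sigma_L\geq0\geq\sigma_R$.

\begin{lem}\label{lem:matchlimit}
Suppose that one of these sequences has $q_n<1/2$ and limiting slope $\sigma\geq0$. Suppose that it converges, as in Lemma~\ref{lem:limit}, to a configuration whose white edges form a matching. Then $d^*=1/(2k)$ for an integer $k$, and $1/p$ is an integer greater than $2$. Moreover, $\hh$ is stable unless $p=1/k$ and $K(2,0)\notin\K(\hh)$.
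\end{lem}

\begin{proof}
We have
$$ 0\leq\sigma=-\sum_{v\text{ isolated}}x(v)^2-\sum_{vw\text{ white}}(x(v)-x(w))^2 . $$
So the matching is perfect and matched vertices have equal weights. By (C1), each weight is $d^*$. The limit is therefore $D(0,k)$ with $d^*=1/(2k)$.

The minimizing vector of $D(0,k)$ has slope zero at every $q<1/2$. Hence $K_n$ has a further vertex $v$, numbered $2k+1$, whose weight tends to zero. Let $K^+\in\K(\hh)$ be the CRG on the first $2k+1$ vertices, and extend $x$ by $x(v)=0$. Let $\ell_i$ be the number of white edges from $v$ to the $i$th matched pair $Q_i$. Taking limits in Theorem~\ref{thm:known}(2) gives $M(p)x=d^*\one$ on $K^+$. At $v$, this says that $\sum_i\ell_i=1/p$.

Suppose that $p=1/2$. Then $1<\lambda_n<4/3$ for large $n$. As in Lemma~\ref{lem:bounded}, the white components of $K_n$ are cliques. By Theorem~\ref{thm:known}(2), $x_n$ is constant on each of them. This is impossible, because $v$ has a white neighbor whose weight tends to $d^*$. So $1/p\geq3$.

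A negative pair is available by Lemma~\ref{lem:negative}. If all $\ell_i$ are equal, then $1/p\in\{k,2k\}$. The value $2k$ would give $s=0$, so $p=1/k$. If, in addition, $K(2,0)\in\K(\hh)$, then $K(2,0)$ is optimal at $p$ and supplies a positive pair. In that case $\hh$ is stable by Lemma~\ref{lem:criterion}(1).

Finally, suppose that $\ell_1\neq\ell_2$, and let $\ed_{\hh}(W)=d^*$, so that $\rho=p$. For $0<\delta\leq1/4$, put
$$ y=x+\delta(e_v-x),\qquad u=\pm\frac{\one_{Q_1}-\one_{Q_2}}{4k}+\delta(e_v-x) . $$
Then $|u|\leq y$ and $y^TM(p)y=d^*+O(\delta^2)$. Since $S\one_{Q_i}=\ell_ie_v$, inequality (\ref{eq:perturb}) for $K^+$ gives
$$ 0\leq\pm\frac{\delta(\ell_1-\ell_2)}{2k}\ip\psi{U\psi}+O(\delta^2) . $$
Letting $\delta\to0$ shows that $U=0$. The negative pair and (\ref{eq:second}) then give $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Call the left or right sequence, with limiting slope $\sigma$, \textit{good} if it satisfies both of the following.
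\begin{itemize}
\item If $\sigma\geq0$, then a positive pair $(\sigma,\beta)$ is available.
\item If $\sigma\leq0$, then a negative pair $(\sigma,\beta)$ is available.
\end{itemize}
Suppose that both sequences are good. If either limiting slope is zero, then Lemma~\ref{lem:criterion}(2) applies at once. Otherwise $\sigma_L>0>\sigma_R$. Take a convex combination of the positive pair at $\sigma_L$ with the available pair $(\sigma_R,0)$, and another of the negative pair at $\sigma_R$ with $(\sigma_L,0)$. Again Lemma~\ref{lem:criterion}(2) applies. So (\ref{eq:quant}) holds, and it implies stability.

Suppose that one sequence is not good. If $p=1/2$, we may assume that it is the left one, because passing to $\overline{\hh}$ exchanges the two sides and negates every available pair. Thus we may assume that $q_n<1/2$. By Lemma~\ref{lem:negative}, $\sigma\geq0$ and no positive pair $(\sigma,\beta)$ is available. By Lemmas~\ref{lem:limit} and~\ref{lem:matching}, a subsequence satisfies the hypotheses of Lemma~\ref{lem:matchlimit}. That lemma proves (1) and shows that the hypothesis of (2) fails.
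\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\hh$ contain all bipartite graphs and their complements. Suppose that it has a unique maximizer $p$ and is not stable. We show that there are finitely many possibilities for $(p,d^*)$. The description of the furthest sequences in the stable case follows from Lemma~\ref{lem:graphon}.

By complementation, assume that $p\leq1/2$. Since $K(2,0)\in\K(\hh)$, we have $0<d^*\leq p/2$, so $s\geq\lambda$. Theorem~\ref{thm:point} gives $s<17$. If $p=1/2$, then Theorem~\ref{thm:known}(4) leaves finitely many values of $d^*$. So let $p<1/2$, that is, $\lambda>1$.

The right sequence supplies a negative pair by Lemma~\ref{lem:negative}. By Lemma~\ref{lem:criterion}(1), no positive pair is available. Lemma~\ref{lem:limit} thus gives a left and a right configuration, with slopes $\sigma_L$ and $\sigma_R$. By Lemma~\ref{lem:matchlimit}, the white edges of the left one do not form a matching. By Lemma~\ref{lem:bounded}, there are finitely many possibilities for their sign matrices $S_L$ and $S_R$. Fix these matrices.

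The equations $(I+pS_L)x=d^*\one$ and $\one^Tx=1$ determine $d^*$ from $p$, because $S_L$ is symmetric. So it suffices to bound the number of values of $p$. Discard the finitely many values at which $I+pS_L$ or $I+pS_R$ is singular. For $j\in\{L,R\}$, the rational function $F_j(q)=\one^T(I+qS_j)^{-1}\one$ satisfies
$$ F_j(p)=1/d^*,\qquad F_j'(p)=-\sigma_j/(d^*)^2 . $$
If $\sigma_L\neq\sigma_R$, then $p$ is a zero of the nonzero rational function $F_L-F_R$. Otherwise both slopes vanish and $p$ is a zero of $F_L'$. This function is also nonzero: $F_L''(0)=2\|S_L\one\|^2$, which vanishes only if the white edges form a perfect matching. In either case $p$ lies in a finite set.
\end{proof}

\section{$p^*$ is an interval}\label{sec:interval}

Let $\psi_0$ equal $1$ on $[0,1/2]$ and $-1$ on $(1/2,1]$. Put $W_{p,\eps}(t,t')=p-\eps\psi_0(t)\psi_0(t')$. The integral in (\ref{eq:cost}) then depends only on the averages $x^+$ and $x^-$ of $f$ over the two halves. With $x=(x^++x^-)/2$ and $u=(x^+-x^-)/2$,
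\begin{equation}\label{eq:twoblock}
g_K(W_{p,\eps})=\min_{x^+,x^-}\left\{x^TM(p)x-\eps\,u^TSu\right\} .
\end{equation}
In particular, $g_K(W_{p,\eps})=g_K(p)$ if $u^TSu\leq0$ for all zero-sum $u$. This is the case for $D(0,k)$. We show that, when $p^*$ is an interval, no member of $\K(\hh)$ does better than $D(0,k)$.

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
By complementation, we may choose $p<1/2$ and $\eta>0$ such that $\ed_{\hh}$ equals $g=d^*$ on $[p-\eta,p+\eta]$. Let $K\in\K(\hh)$ satisfy $g_K(W_{p,\eps})\leq g$. Any CRG optimal at $p$ is an example. We prove that, for sufficiently small $\eps$, the number $1/g$ is an even integer and $g_K(W_{p,\eps})=g$. By Lemma~\ref{lem:graphon}, this suffices. All $o(1)$ terms below tend to zero with $\eps$, uniformly in $K$ and its vertices.

\medskip\noindent\textit{Step 1: Degrees.}
Take a minimizer in (\ref{eq:twoblock}), delete the vertices with $x(v)=0$ and write $M=M(p)$. Then $g\leq x^TMx\leq g+\eps$. On the support of $x^\pm$, the vector $Mx\mp\eps Su$ attains its least entry. Thus $(Mx)(v)\leq g+3\eps$ for all $v$.

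For $|q-p|\leq\eta$, every probability vector $y$ satisfies $y^TM(q)y\geq g$. Applying this to $(1-\delta)y+\delta e_w$ with small $\delta$ shows that
\begin{equation}\label{eq:first}
y^TM(q)y\leq g+o(1)\quad\mbox{implies}\quad M(q)y\geq(g-o(1))\one .
\end{equation}
The inequalities $x^TM(p\pm\eta)x\geq g$ give $x^TSx=o(1)$. Now (\ref{eq:first}) gives $Mx\pm\eta Sx\geq(g-o(1))\one$. Hence, for every $v$,
$$ (Mx)(v)=g+o(1),\qquad (Sx)(v)=o(1) . $$
Since $M=B+pS$, the black and the white neighborhoods of each vertex both have weight $g+o(1)$. Here the pair $vv$ is included with its own color.

\medskip\noindent\textit{Step 2: Symmetrization.}
Let $R_v$ be the black neighborhood of $v$, and let $P_v=x^{R_v}$. Move all the weight of $R_v$ to $v$. The resulting probability vector $y=x+x(R_v)(e_v-P_v)$ satisfies
$$ g\leq y^TMy=g+o(1)+x(R_v)^2\left[M_{vv}-2(1-p)+P_v^TMP_v\right] . $$
No entry of $M$ exceeds $1-p$, so the bracket is at most zero. It is therefore $o(1)$. Non-black entries of $M$ are at most $p<1-p$, so $P_v^TBP_v=1-o(1)$.

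Moreover, (\ref{eq:first}) applies to $y$. It gives $M_{vw}\geq(MP_v)(w)-o(1)$ for all $v$ and $w$. Applying this once more, with $w$ in the role of $v$, yields
\begin{equation}\label{eq:dominate}
M_{vw}\geq P_v^TMP_w-o(1)\qquad\mbox{for all $v,w$.}
\end{equation}

\medskip\noindent\textit{Step 3: The quotient.}
Give the pair $vw$ weight $x(v)x(w)$. By Step 2, the non-black pairs inside $R_v$ have total weight $o(1)$. By Step 1, so do the black pairs leaving $R_v$. Therefore $x(R_v\cap R_w)\,x(R_w\setminus R_v)=o(1)$, and $x(R_v\cap R_w)$ is either $o(1)$ or $g+o(1)$.

It follows that, for small $\eps$, the relation $x(R_v\cap R_w)>g/2$ is an equivalence relation. Let $V_1,\ldots,V_m$ be its classes, and let $v\in V_i$. Each vertex of $R_v\setminus V_i$ has non-black neighbors of weight at least $g/2-o(1)$ in $R_v$. Each vertex of $V_i\setminus R_v$ has black neighbors of weight at least $g/2$ in $R_v$. So $x(V_i\triangle R_v)=o(1)$. In particular, $m(g+o(1))=1$, which forces $m=1/g$ for small $\eps$.

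Define a CRG $K'$ on $\{1,\ldots,m\}$ by giving $ij$ the color of the least entry of $M$ in the block $V_i\times V_j$. By (\ref{eq:dominate}), this entry is within $o(1)$ of the weighted average of the block. Since the three values $0$, $p$ and $1-p$ are distinct, all but $o(1)$ of the weight of the block has this color. Thus the vertices of $K'$ are black and its edges are not. By Step 1, each vertex of $K'$ meets exactly one white edge. So $K'=D(0,k)$ with $2k=1/g$.

For every $q\in[0,1/2]$, the costs of gray, white and black pairs are ordered as $0\leq q\leq1-q$. Merging each class $V_i$ into one vertex therefore cannot increase the integral (\ref{eq:cost}) for $W_{p,\eps}$. We conclude that
$$ g_K(W_{p,\eps})\geq g_{D(0,k)}(W_{p,\eps})=\frac1{2k}=g . \qedhere $$
\end{proof}

\section{$\forb(H)$ and other examples}\label{sec:examples}

\subsection{One forbidden graph}

\begin{proof}[Proof of Corollary~\ref{cor:principal}]
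The property $\forb(H)$ contains all bipartite graphs and their complements. By Theorem~\ref{thm:interval} and complementation, we may assume that $p^*=p\in(0,1/2]$ is a single point. By Theorem~\ref{thm:point}, it suffices to show that $1/d^*\geq1/p+17/(1-p)$.

Since $\chi(H)\chi(\overline H)\geq|V(H)|>18\cdot34$, either $\chi(H)\geq19$ or $\chi(\overline H)\geq35$. In the first case, $1/d^*\geq18/p$, which is enough. In the second, average the bounds $1/d^*\geq2/p$ and $1/d^*\geq34/(1-p)$.
\end{proof}

For small forbidden graphs, Lemma~\ref{lem:criterion} can be applied directly.

\begin{prop}
The perfect graphs and the properties $\forb(C_h)$, $h\in\{5,7,8,9,10\}$, are stable and satisfy {\rm(\ref{eq:quant})}.
\end{prop}

\begin{proof}
Martin~\cite{M} showed that each of these cycles has a unique maximizer, at which the following CRGs are optimal.
\begin{center}
\begin{tabular}{c|c|c}
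$h$ & $p^*$ & optimal CRGs\\ \hline
$5$ & $1/2$ & $K(2,0)$, $K(0,2)$\\
$7,8$ & $\sqrt2-1$ & $K(1,2)$\\
$9$ & $1/3$ & $K(2,0)$, $K(0,4)$\\
$10$ & $(\sqrt3-1)/2$ & $K(1,3)$
\end{tabular}
\end{center}
The first row also holds for perfect graphs, which exclude $C_5$ and include all bipartite graphs and their complements. In the second and fourth rows, the slope is zero and $u^TSu$ takes both signs on zero-sum vectors. In the other rows, $K(2,0)$ gives a positive pair with positive slope and $K(0,b)$ gives a negative pair with negative slope. Lemma~\ref{lem:criterion}(2) applies as in the proof of Theorem~\ref{thm:point}.
\end{proof}

\subsection{Sharpness}
Let $\hh(K,K')$ consist of the graphs that embed in $K$ or in $K'$. An $n$-vertex graph $G$ has distance $\frac{n^2}2\min\{g_K(W_G),g_{K'}(W_G)\}+O(n)$ from this property. Hence $\ed_{\hh(K,K')}(W)=\min\{g_K(W),g_{K'}(W)\}$.

\medskip\noindent\textit{An exceptional point.}
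Let $K$ have $15$ black vertices, with white edges forming a Petersen graph on ten of them and all other edges gray. The Petersen graph has eigenvalues $3$ (once), $1$ and $-2$. So $S=A-I$ is negative semidefinite on the vectors that sum to zero on each of the two groups. The vector equal to $1$ on the ten vertices and $-2$ on the other five is $S$-orthogonal to these vectors, and it has $u^TSu=20-20=0$. Thus $u^TSu\leq0$ for all zero-sum $u$.

For $q<1/3$, the matrix $M(q)$ is positive definite, and
$$ g_K(q)=\left(\frac{10}{1+2q}+\frac5{1-q}\right)^{-1}=\frac{(1+2q)(1-q)}{15} . $$
This has a strict maximum of $3/40<1/12$ at $q=1/4$. By concavity, $\hh=\hh(K,K(3,0))$ has $(p^*,d^*)=(1/4,3/40)$. It contains all $3$-colorable graphs and their complements, and $s_{\hh}(p^*)=7$. By (\ref{eq:twoblock}), $\ed_{\hh}(W_{1/4,\eps})=d^*$ for small $\eps$. So $\hh$ is not stable.

\medskip\noindent\textit{The exception in Theorem~\ref{thm:point}(1).}
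Let $k\geq18$ and $p=1/k$. Form $K^+$ from $D(0,k)$ by adding a black vertex $v$ with one white and one gray edge to each matched pair. The white graph has least eigenvalue $-\sqrt{k+1}$, so $M(p)$ is positive definite. The uniform vector $x$ on $D(0,k)$ satisfies $M(p)x=\frac1{2k}\one$. Hence there is a $c>0$ with $y^TM(p)y\geq\frac1{2k}+c\,y(v)^2$ for all probability vectors $y$.

Let $u$ be zero-sum with $|u|\leq y$. Let $d_i$ be its value at the white neighbor of $v$ in the $i$th pair, minus its value at the other vertex of that pair. Then
$$ u^TSu=\sum_i\left(u(v)d_i-d_i^2\right)-2u(v)^2\leq\frac k4\,y(v)^2 . $$
So $g_{K^+}(W_{p,\eps})=\frac1{2k}$ for small $\eps$. The same holds for $K(0,2k-2)$.

For $q<p$, moving a little weight from $x$ to $v$ shows that $g_{K^+}(q)<\frac1{2k}$. For $q>p$, we have $g_{K(0,2k-2)}(q)<\frac1{2k}$. Thus $\hh=\hh(K^+,K(0,2k-2))$ has $(p^*,d^*)=(\frac1k,\frac1{2k})$ and $s_{\hh}(p^*)=k-1$, and it is not stable.

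\medskip\noindent\textit{The exponents in {\rm(\ref{eq:quant})}.}
Let $\hh=\hh(K(k,0),K(0,k))$ with $k\geq18$. Then $(p^*,d^*)=(\frac12,\frac1{2k})$ and Theorem~\ref{thm:point}(2) applies. Hoeffding's inequality and a union bound over the $2k^n$ maps show that $\dist(G(n,1/2),\hh)\geq d^*\binom n2-O(n^{3/2})$ with high probability.

Now let $W(t,t')=\frac12+\eps\psi_0(t)+\eps\psi_0(t')$. With $y=\int f$ and $u=\int\psi_0f$, the integral in (\ref{eq:cost}) equals
$$ d^*+\tfrac12\|y-\one/k\|^2\pm2\eps(y-\one/k)^Tu\geq d^*-2\eps^2 . $$
Since $\|W-\frac12\|_\square\geq\eps/2$, the exponent of $\disc(G)$ cannot be lowered.

\section{Conclusions}\label{sec:conc}

Theorem~\ref{thm:main} does not list the exceptional points, and the constant $17$ is unlikely to be best possible. Its value comes from the estimate for the lattices $E_6$, $E_7$ and $E_8$ in Lemma~\ref{lem:matching}.

\begin{quest}
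What is the smallest set $\mathcal{E}$ for which Theorem~\ref{thm:main} holds? Can $17$ be replaced by $8$ in Theorem~\ref{thm:point}?
\end{quest}

We also have no complete criterion for properties that omit a bipartite graph and have a unique maximizer $p^*\leq1/2$ with $s_{\hh}(p^*)<17$. This range includes the split graphs. Lemma~\ref{lem:criterion} still gives a sufficient condition for stability there.

\end{document}
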